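\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact thresholds for the enstrophy cascade in shell models of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which parameters the 2D like GOY shell model can sustain
an enstrophy cascade in the limit of vanishing viscosity. Let the spectral
ratio of enstrophy to energy be $k^\alpha$ and the drag proportional to
$k^{-p}$. Simulations and a timescale argument have placed the end of the
cascade regime at $\alpha=2$. We prove, for every shell spacing, that a
cascade exists if and only if $\alpha<2+3p$, and that a cascade with
bounded mean enstrophy exists if and only if $\alpha<2$. Below the first
threshold we construct exact stationary solutions of the forced and viscous
model with a backward cascade of energy and a forward cascade of enstrophy.
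At and above it all solutions are eventually smooth, uniformly in the
viscosity. For $\alpha>2$ we find the sharp rate at which the enstrophy of
a cascade must diverge, and we show that intermittency cannot steepen its
spectrum.
\end{abstract}
\maketitle

\section{Introduction}

The classical picture of 2D turbulence rests on a flux of enstrophy to
small scales which survives when the viscosity goes to zero. Shell models
allow this assumption to be examined over a very wide range of scales. In
the 2D like GOY model \cite{GOY} the enstrophy of a shell is $k^\alpha$
times its energy, and $\alpha$ is a free parameter. Aurell et al.\
\cite{aurell} argued that the usual model, $\alpha=2$, is close to
statistical equilibrium. Ditlevsen and Mogensen \cite{DM} identified it as
a borderline, with a cascade for $\alpha<2$ and equilibrium for $\alpha>2$.
Their evidence was simulations with a drag proportional to $k^{-2}$, a
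comparison of timescales, and an argument that the spectrum cannot be
flatter than equipartition. Later numerical and phenomenological studies
have built on this picture \cite{gilbert,tom,tuteri}.

Less has been proved. Constantin, Levant and Titi established global
regularity for the viscous model \cite{CLT1}, and for the inviscid model
when $\alpha\ge2$ \cite{CLT2}. Kim \cite{kim} has proved blowup for the
standard 3D like inviscid model. These results do not concern the mean flux
of a forced flow. Stationary viscous solutions of GOY type models have been
studied numerically and by asymptotic matching \cite{biferale,SKL,mail1},
and rigorously in the simpler dyadic model, which has one invariant and
preserves positivity \cite{CF}.

In this paper we find the exact range of $\alpha$ in which the equations of
ref.~\cite{DM} admit an enstrophy cascade, borderline cases included. There
are two thresholds. One is $\alpha=2$, beyond which a cascade needs
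unbounded enstrophy. The other, beyond which there is no cascade at all,
depends on the drag and is $\alpha=8$ for the drag of ref.~\cite{DM}. Our
negative results hold for every solution, chaotic or not. The cascades we
construct are stationary, and we do not claim that they are stable.

\section{The GOY model}

The wavenumbers are $k_n=\lambda^n$ with $\lambda>1$. The complex shell
velocities $u_n$, $n\ge1$, obey
\begin{equation}
\dot u_n=ik_n\Big(u^*_{n+2}u^*_{n+1}-\frac{1+q}{\lambda}u^*_{n+1}u^*_{n-1}
+\frac{q}{\lambda^2}u^*_{n-1}u^*_{n-2}\Big)-d_nu_n+f_n,
\qquad d_n=\nu k_n^2+\mu k_n^{-p},
\label{dyn}
\end{equation}
with $u_0=u_{-1}=0$. Here $q=\lambda^{-\alpha}$ with $\alpha>0$, so the
interaction coefficient of ref.~\cite{DM} is $\epsilon=1+q$. The viscosity
is $\nu>0$, and $\mu>0$, $p\ge0$ define the drag. The force may depend on
time, but it is bounded and vanishes for $n>m$, where $m\ge2$.

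By a solution we mean a finite energy solution obeying the energy
inequality. These exist for all times \cite{CLT1}, and their energy is
bounded since $d_n\ge\nu k_1^2$. If $|u_n|=O(k_n^{-s})$ uniformly for
$t\ge t_0$, then Duhamel's formula gives $|u_n|=O(k_n^{-2s-1})$ uniformly
for $t\ge t_1$, for any $t_1>t_0$. Thus, at fixed $\nu$, a solution decays
faster than any power of $k_n$, uniformly for $t\ge1$. This justifies the
operations on infinite sums below. We write $\langle\cdot\rangle$ for the
long time average, defined with any fixed generalized limit.

\subsection{Conservation laws and fluxes}

With $\Delta_n=k_{n-1}{\rm Im}(u_{n-1}u_nu_{n+1})$ the energy balance of a
shell is
\begin{equation}
\frac12\frac{d}{dt}|u_n|^2=\Delta_{n+1}-(1+q)\Delta_n+q\Delta_{n-1}
-d_n|u_n|^2+{\rm Re}(u_n^*f_n).
\label{shell}
\end{equation}
We put $v_n=k_n^{\alpha/2}|u_n|$ and denote the enstrophy, its part in the
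first $n$ shells, and its rate of injection by
\[
Z=\frac12\sum_jv_j^2,\qquad Y_n=\frac12\sum_{j\le n}v_j^2,\qquad
I=\sum_{j\le m}k_j^\alpha{\rm Re}(u_j^*f_j).
\]
The enstrophy flux is $\Pi_n=k_n^\alpha(\Delta_n-\Delta_{n+1})$. The
non-linear term contributes $\Pi_{n-1}-\Pi_n$ to the derivative of
$v_n^2/2$, so that for $n\ge m$
\begin{equation}
\dot Y_n=I-\sum_{j\le n}d_jv_j^2-\Pi_n,\qquad
\dot Z=I-\sum_jd_jv_j^2 .
\label{bal}
\end{equation}
The flux satisfies
\begin{equation}
|\Pi_n|\le C\omega_nv_nv_{n+1}(v_{n-1}+v_{n+2}),\qquad
\omega_n=k_n^{1-\alpha/2}.
\label{flux}
\end{equation}
Constants $C,c>0$ never depend on $\nu$, on the shell number or on the
initial data. Averaging (\ref{bal}) gives
\begin{equation}
\langle I\rangle=\sum_jd_j\langle v_j^2\rangle,\qquad
\langle\Pi_n\rangle=\sum_{j>n}d_j\langle v_j^2\rangle .
\label{mean}
\end{equation}
Since $I^2\le CY_m$, we have $I\le C+\frac\mu2\sum_jk_j^{-p}v_j^2$, and
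therefore
\begin{equation}
\dot Z\le C-\frac\mu2\sum_jk_j^{-p}v_j^2,\qquad
\langle Y_n\rangle\le Ck_n^p,\qquad \langle I^2\rangle\le C .
\label{apriori}
\end{equation}

\subsection{Scaling and the two thresholds}

The mean viscous dissipation of enstrophy is
\[
\eta=\nu\sum_nk_n^2\langle v_n^2\rangle .
\]
By a \emph{cascade} we mean a sequence of solutions, all with the same
force and drag, for which $\nu\to0$ while $\eta\ge\eta_0>0$.

Dimensional analysis assigns to a cascade the spectrum
$|u_n|\sim k_n^{-(\alpha+1)/3}$. Both the enstrophy per shell and the
turnover time then scale as $k_n^{(\alpha-2)/3}$. The former is summable
for $\alpha<2$, and the latter is short compared with the drag time
$k_n^p/\mu$ for $\alpha<2+3p$. This estimate is only a guide. It does not
show that the scaling solution can be joined to the forcing and to the
viscous sub-range, nor does it exclude a flux carried by rare, strong
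bursts. Our main result is that both thresholds are nevertheless exact.

\begin{theorem}
Let $\lambda>1$, $\alpha>0$, $p\ge0$ and $\mu>0$. There is a force for
which (\ref{dyn}) has a cascade if and only if $\alpha<2+3p$. There is a
force for which it has a cascade with bounded $\langle Z\rangle$ if and
only if $\alpha<2$.
\end{theorem}

This follows from Theorems 2, 3 and 4 below.

\section{Stationary forward and backward cascades}

In this section $\alpha<2+3p$, and we set
\[
\beta=\frac{\alpha+4}{3},\qquad \sigma=\frac{2+3p-\alpha}{3}>0 .
\]
The constants in this section depend only on $\lambda,\alpha,p$, unless
otherwise stated, and $a\asymp b$ means $C^{-1}\le a/b\le C$. Congruences
are modulo 3.

\begin{theorem}
There is a constant $C$ such that (\ref{dyn}) has a stationary solution in
each of the following cases.

(i) A constant force acts on shell $m$ alone, with $k_m\ge C$ and
$|f_m|\ge C\mu^2k_m^{1/3}$. The integer $L\equiv1$ is sufficiently large,
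and $\nu$ takes a suitable value
$\nu_L\asymp\mu k_m^{\alpha/3}k_L^{-\beta}$.

(ii) A constant force acts on shells 1 and 2, so that $m=2$, with
$C|f_1|\le|f_2|\le|f_1|^2/(C\mu^2)$ and $f_1\ne0$. The viscosity is any
sufficiently small number, and $L\equiv1$ is chosen with
$k_L^\beta\asymp\mu/\nu$.

In both cases $k_n^{(\alpha+1)/3}|u_n|$, for $m\le n\le L$, and $\eta$ lie
between positive bounds independent of $\nu$, and $\eta\ge I/C$. In case
(i), $k_n^{1/3}|u_n|$ is within a factor $C$ of a sequence of period 3 for
$n\le m$. Up to factors bounded independently of $\nu$, the enstrophy is
$1$ for $\alpha<2$, $\log(1/\nu)$ for $\alpha=2$, and
$\nu^{-(\alpha-2)/(\alpha+4)}$ for $\alpha>2$.
\end{theorem}

The model is invariant under multiplication of $u_n$ and $f_n$ by
$e^{i\vartheta_n}$, where $\vartheta_n$ has period 3 and
$\vartheta_1+\vartheta_2+\vartheta_3=0$. We may therefore choose the phases
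of the force. We take $f_n=-ig_n$ with $g_n$ real, and seek $u_n=-ix_n$
with all $x_n>0$. By (\ref{shell}) the stationary equations are equivalent
to
\begin{equation}
\Delta_{n+1}-(1+q)\Delta_n+q\Delta_{n-1}=d_nx_n^2-g_nx_n,\qquad
\Delta_n=k_{n-1}x_{n-1}x_nx_{n+1}.
\label{stat}
\end{equation}
We solve these upwards from the first shell and downwards from the viscous
sub-range, and then match the two pieces at the forcing.

\subsection{The inertial ranges}

Below the forcing we use $a_n=k_n^{1/3}x_n$ and
$\psi_n=a_{n-1}a_na_{n+1}$. On an unforced shell (\ref{stat}) reads
\begin{equation}
\psi_{n+1}-\psi_n=q(\psi_n-\psi_{n-1})+e_na_n^2,\qquad
e_n=\lambda d_nk_n^{-2/3}.
\label{up}
\end{equation}
Above the forcing we use $s_n=k_n^{(\alpha+1)/3}x_n$ and
$\phi_n=s_{n-1}s_ns_{n+1}$, and get
\begin{equation}
\phi_{n-1}-\phi_n=q(\phi_n-\phi_{n+1})+\delta_ns_n^2,\qquad
\delta_n=\lambda(\nu k_n^\beta+\mu k_n^{-\sigma}).
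\label{down}
\end{equation}
These are mirror images of each other, so one estimate serves for both
ranges. It says that a strongly modulated pattern of period 3 is preserved
over any number of shells.

\begin{lemma}
For $M\ge1$ there are $K$ and $C$, depending only on $M$ and $q$, with the
following property. Let $\Lambda>0$ and $A,B\ge K$. Let $a_1,a_2,a_3$ be
within a factor $M$ of $\Lambda AB$, $\Lambda B$, $\Lambda A$ respectively,
let $\psi_1$ be any number in $[0,\psi_2]$, and let $e_2,\dots,e_N$ be any
non-negative numbers with sum at most $M\Lambda$. Determine
$a_4,\dots,a_{N+2}$ by the recursion in (\ref{up}) for $2\le n\le N$. Then
$a_j\le a_n\le Ca_j$ whenever $n\equiv j\in\{1,2,3\}$.
\end{lemma}

\emph{Proof.} By induction $\psi_n$ is non-decreasing, so all $a_n$ are
positive and
\[
\rho_n=\psi_{n+1}/\psi_n=a_{n+2}/a_{n-1}\ge1\qquad(n\ge2).
\]
It is enough to bound $\sum(\rho_n-1)$. Put
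$y_n=a_n^2/\psi_n=a_n/(a_{n-1}a_{n+1})$ and $t_n=e_ny_n$. Dividing
(\ref{up}) by $\psi_n$ gives
\begin{equation}
\rho_2-1\le1+t_2,\qquad \rho_n-1\le q(\rho_{n-1}-1)+t_n\quad(n\ge3).
\label{rho}
\end{equation}
In particular $\rho_{n+1}\le(1+t_{n+1})\rho_n$, and hence
\begin{equation}
\frac{y_{n+3}}{y_n}=\frac{\rho_{n+1}}{\rho_n\rho_{n+2}}\le1+t_{n+1}.
\label{y}
\end{equation}
For large $K$ we have $t_2\le M^4/A^2\le1$, so $\rho_2\le3$, and the
initial values satisfy
\[
\Lambda y_2\le M^3/A^2,\qquad \Lambda y_3\le M^3/B^2,\qquad
\Lambda y_4\le3M^3 .
\]

We claim that $\Lambda y_n\le9M^3$ for $n\equiv1$ and $\Lambda y_n\le1/M$
otherwise. Suppose this holds at all indices $j<n$. Then the $t_j$ with
$j\not\equiv1$ sum to at most $1$, and those with $j\equiv1$ to at most
$9M^4$. By (\ref{y}), $y_n\le3y_4$ if $n\equiv1$, $y_n\le3y_2$ if
$n\equiv2$, and $y_n\le\exp(9M^4)y_3$ if $n\equiv0$. For large $K$ this
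proves the claim. Thus $\sum t_n\le1+9M^4$, and (\ref{rho}) gives
$\sum(\rho_n-1)\le(2+9M^4)/(1-q)$. \hfill$\square$

\subsection{The viscous sub-range}

Fix $L\equiv1$ with $L\ge m+3$, and put $\Lambda=\lambda\nu k_L^\beta$.
Assume that
\begin{equation}
\Lambda\ge\mu k_m^{-\sigma}.
\label{room}
\end{equation}
Then $\delta_n\ge\Lambda$ for $n\ge L$, $\delta_n\asymp\Lambda$ for
$L-2\le n\le L+4$, and
\begin{equation}
\sum_{n=m}^L\delta_n\le C\Lambda .
\label{sum}
\end{equation}
The bound (\ref{sum}) is the only place where $\sigma>0$ is used.

Deep in the viscous sub-range the dissipation balances the input from the
two preceding shells \cite{SKL}. Accordingly, given $A,B\ge K$ with $K$ a
large constant, and a sequence $\xi_n\in[1/2,1]$, we define
\begin{equation}
s_{L+3}=\frac{\Lambda}{AB},\qquad s_{L+4}=\frac\Lambda A,\qquad
s_n=\xi_n\frac{s_{n-1}s_{n-2}}{\delta_n}\quad(n\ge L+5).
\label{tail}
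\end{equation}
Let
\[
h_n=\delta_ns_n^2,\qquad R_n=\sum_{j>n}(1+q+\dots+q^{j-n-1})h_j,
\]
so that $R_{n-1}-R_n=q(R_n-R_{n+1})+h_n$. By induction $s_n\le\Lambda/K$
for $n\ge L+3$, and so
\begin{equation}
\frac{h_{n+1}}{h_n}=\frac{\xi_{n+1}^2s_{n-1}^2}{\delta_n\delta_{n+1}}
\le K^{-2}\qquad(n\ge L+4).
\label{geom}
\end{equation}
For large $K$ the series converge and $h_n\le R_{n-1}\le2h_n$ for
$n\ge L+4$. Hence
\begin{equation}
\xi_n'=h_n/R_{n-1}\in[1/2,1]\qquad(n\ge L+5).
\label{xi}
\end{equation}
We continue the sequence downwards by
\begin{equation}
s_{n-1}=\frac{R_n}{s_ns_{n+1}},\qquad n=L+3,L+2,\dots,m .
\label{back}
\end{equation}
If $\xi'=\xi$, then (\ref{tail}) gives $\phi_{n-1}=h_n/\xi_n=R_{n-1}$ for
$n\ge L+5$. In that case $\phi_n=R_n$ for all $n\ge m$, and (\ref{down})
holds on every shell $n>m$.

The following estimates hold for any $\xi$. Since
$R_n\asymp\sum_{j>n}h_j$, the first five steps of (\ref{back}) give
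\begin{align*}
R_{L+3}\asymp R_{L+2}&\asymp\Lambda^3/A^2, & s_{L+2}&\asymp\Lambda B, &
s_{L+1}&\asymp\Lambda/A,\\
R_{L+1}\asymp R_L&\asymp\Lambda^3B^2, & s_L&\asymp\Lambda AB, &
s_{L-1}&\asymp\Lambda B,\\
R_{L-1}&\asymp\Lambda^3A^2B^2, & s_{L-2}&\asymp\Lambda A .
\end{align*}
The constants here do not depend on $K$. By (\ref{sum}) we can therefore
fix $K$ so that Lemma 1 applies to the reversed sequence
$s_L,s_{L-1},\dots,s_{m-1}$, with $\psi_1=R_L$. For $m-1\le n\le L$ we get
\begin{equation}
s_n\asymp\Lambda AB\quad(n\equiv1),\qquad
s_n\asymp\Lambda A\quad(n\equiv2),\qquad
s_n\asymp\Lambda B\quad(n\equiv0).
\label{top}
\end{equation}

\subsection{Matching at the forcing}

Consider case (i), with $g_m=F>0$. We treat $\Lambda$, and thus $\nu$, as
unknown. Suppose that $\nu k_m^{2+p}\le\mu$, so that $e_1\asymp\mu$ and
$\sum_{n\le m}e_n\asymp\mu$. For a large parameter $X$ put
\[
a_1=\mu X^2,\qquad a_2=\mu X,\qquad a_3=e_1X .
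\]
This solves (\ref{up}) for $n=1$, where $\psi_0=\psi_1=0$. We determine
$a_4,\dots,a_{m+1}$ from (\ref{up}) for $2\le n\le m-1$. Lemma 1, with
$(\mu,X,X)$ in place of $(\Lambda,A,B)$, gives
\begin{equation}
a_n\asymp\mu X^2\quad(n\equiv1),\qquad a_n\asymp\mu X\quad(n\not\equiv1).
\label{bottom}
\end{equation}

The shells $m-1,m,m+1$ now carry two sets of values, $s_n$ and
$\tilde s_n=k_n^{\alpha/3}a_n$. Label such a triple as $(P_1,P_2,P_0)$
according to the residue of $n$, and define the bijection of positive
triples
\[
H(P)=(P_2P_0/P_1,\ P_1/P_0,\ P_1/P_2).
\]
With $\Lambda_*=\mu k_m^{\alpha/3}$, (\ref{top}) and (\ref{bottom}) say
that $H(s)\asymp(\Lambda,A,B)$ and $H(\tilde s)\asymp(\Lambda_*,X,X)$. We
use the coordinates $z=(\Lambda/\Lambda_*,A/X,B/X)$ and define,
componentwise,
\[
z'=z\,H(\tilde s)/H(s).
\]
Then $z'$ lies in a fixed box $[1/C_1,C_1]^3$ whenever the assumptions
above hold. From now on we take $z$ in this box.

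The force needed to supply the dissipated energy is
$\hat F=x_m^{-1}\sum_jd_jx_j^2$, where $x_j$ is taken from $a_j$ for
$j\le m$ and from $s_j$ for $j>m$. By (\ref{bottom}) the terms $j\le m$ sum
to $\asymp\mu^3X^4$. By (\ref{top}) the others sum to at most
$k_m^{-\alpha}R_m\asymp\mu^3X^4$. Thus
$\hat F\asymp\mu^2k_m^{1/3}X^\kappa$, with $\kappa=2$ if $m\equiv1$ and
$\kappa=3$ otherwise. It follows that
\[
X'=X(F/\hat F)^{1/\kappa}\in[X_*/C_2,\,C_2X_*],\qquad
X_*=(F\mu^{-2}k_m^{-1/3})^{1/\kappa}.
\]

Let $(z,X,\xi)$ range over
$[1/C_1,C_1]^3\times[X_*/C_2,C_2X_*]\times[1/2,1]^{\mathbb N}$. We check
that the assumptions hold throughout this set. Since
$\alpha/3+\sigma=p+2/3$, condition (\ref{room}) holds if
$k_m^{p+2/3}\ge C_1$. The numbers $A,B,X$ are large enough if
$F\ge C\mu^2k_m^{1/3}$. Finally, $\nu=\Lambda/(\lambda k_L^\beta)$ satisfies
$\nu k_m^{2+p}\le\mu$ for large $L$.

The set is convex and compact in the product topology. The map
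$(z,X,\xi)\mapsto(z',X',\xi')$ takes it into itself, and is continuous
because the series converge uniformly by (\ref{geom}). By the
Schauder--Tychonoff theorem it has a fixed point. There the two triples
agree and $\xi'=\xi$, so we have one positive sequence solving
(\ref{stat}) for all $n\ne m$. The left sides of (\ref{stat}) sum to zero
over $n$. The right sides also sum to zero, because $\hat F=F$. Hence the
equation holds for $n=m$ as well. The dissipation satisfies
\[
I\ge\eta\ge\nu k_L^\beta s_L^2\asymp\Lambda^3A^2B^2\asymp
\mu^3k_m^\alpha X_*^4\asymp k_m^\alpha Fx_m=I .
\]

In case (ii) we take $g_1=-F_1<0$ and $g_2=F_2>0$. Given a small $\nu$,
choose $L\equiv1$ with $C_3\mu\le\Lambda<\lambda^{3\beta}C_3\mu$, where
$C_3$ is a large constant. The construction (\ref{tail}), (\ref{back}) with
$m=2$ defines all the $x_n$. By (\ref{top}) and $0<\Delta_3\le q\Delta_2$,
the forces needed on the first two shells are
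\[
\hat F_1=k_1x_2x_3-d_1x_1\asymp\mu^2AB,\qquad
\hat F_2=d_2x_2+\frac{(1+q)\Delta_2-\Delta_3}{x_2}\asymp\mu^2AB^2 .
\]
Consequently
\[
A'=A\Big(\frac{F_1}{\hat F_1}\Big)^2\frac{\hat F_2}{F_2}
\asymp\frac{F_1^2}{\mu^2F_2},\qquad
B'=B\,\frac{F_2}{\hat F_2}\frac{\hat F_1}{F_1}\asymp\frac{F_2}{F_1}.
\]
Both ratios on the right are large by hypothesis. So
$(A,B,\xi)\mapsto(A',B',\xi')$ again maps a compact box continuously into
itself. At a fixed point $\hat F_1=F_1$ and $\hat F_2=F_2$, and
$\eta\asymp I\asymp\mu^3A^2B^2$.

The spectra in Theorem 2 are (\ref{top}) and (\ref{bottom}). The enstrophy
of shell $n$ is $k_n^{(\alpha-2)/3}s_n^2/2$, and the shells beyond $L$ hold
at most $\eta/(\nu k_L^2)=O(k_L^{(\alpha-2)/3})$. Since $k_L$ is of order
$\nu^{-1/\beta}$, summation gives the stated orders of $Z$. This proves
Theorem 2.

\section{Limits of the cascade regime}

We return to arbitrary solutions. Constants may now also depend on $\mu$,
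$m$ and the bound on the force.

\subsection{A truncated enstrophy balance}

The flux is cubic in the velocities, while (\ref{apriori}) controls only
second moments. To handle bursts we use a renormalized balance in the
sense of DiPerna and Lions \cite{DL}. Constantin and Ramos \cite{CR} used
that idea to exclude anomalous enstrophy dissipation in the 2D
Navier--Stokes equation with uniform drag; see also ref.~\cite{bernard}.

For $n\ge m$ and $Y_*>0$ let
\[
\Psi(Y)=\min\{1,(Y_*/Y)^{1/2}\},\qquad U_n=Z-\int_0^{Y_n}\Psi(Y)\,dY .
\]
We abbreviate $\Psi=\Psi(Y_n)$. As $\Psi$ is non-increasing and at most 1,
\begin{equation}
Z-Y_n\le U_n\le(1-\Psi)Y_n+(Z-Y_n).
\label{U}
\end{equation}
From (\ref{bal}) we get
\begin{equation}
\dot U_n\le G_n-(1-\Psi)\sum_{j\le n}d_jv_j^2-\sum_{j>n}d_jv_j^2,\qquad
G_n=(1-\Psi)|I|+\Psi|\Pi_n| .
\label{Udot}
\end{equation}
We have $1-\Psi\le(Y_n/Y_*)^{1/2}$ and $\Psi v_n\le(2Y_*)^{1/2}$. Since
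(\ref{flux}) contains the factor $v_n$, the truncated flux is only
quadratic:
\begin{equation}
G_n\le|I|(Y_n/Y_*)^{1/2}+C\omega_nY_*^{1/2}Q_n,\qquad
Q_n=v_{n-1}^2+v_{n+1}^2+v_{n+2}^2 .
\label{G}
\end{equation}

\subsection{The threshold set by the drag}

\begin{theorem}
Let $\alpha\ge2+3p$. There are $n_0$ and $C$, independent of $\nu$ and of
the initial data, such that every solution satisfies
\[
\limsup_{t\to\infty}|u_n(t)|\le C\,2^{-2^i}\qquad(n\ge n_0+2i,\ i\ge0).
\]
In particular $\eta\le C\nu$, and there is no cascade.
\end{theorem}

\emph{Proof.} Let $w_n=\limsup_{t\to\infty}k_n^{1+p}|u_n|$. Duhamel's
formula with $d_n\ge\mu k_n^{-p}$ gives
\[
w_n\le C_0\max_{|j-n|\le2}w_j^2\qquad(n>m).
\]
Put $\theta=1/(2C_0)$. At fixed $\nu$ we have $w_n\to0$, so there is a
smallest $J\ge m$ such that $w_n\le\theta$ for all $n>J$. Iteration gives
\begin{equation}
C_0w_n\le2^{-2^i}\qquad(n\ge J+1+2i).
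\label{double}
\end{equation}
It remains to bound $J$. We may assume $J>m$, so that $w_J>\theta$.

With $V^2=k_J^{\alpha-2-2p}$ this means $\limsup v_J^2>\theta^2V^2$. By
(\ref{double}) there is a constant integer $\ell$ such that
\begin{equation}
\limsup(Z-Y_{J+\ell})\le\theta^2V^2/4 .
\label{rest}
\end{equation}
Let $\tau=k_{J+\ell}^p/\mu$. By (\ref{apriori}),
$\dot Z\le C-Y_{J+\ell}/\tau$, and hence
\[
\theta^2V^2/2\le\limsup Z\le C\tau+\theta^2V^2/4 .
\]
Thus $V^2\le C\tau$ and $\limsup Z\le C\tau$. The first inequality says
$k_J^{\alpha-2-3p}\le C$, which bounds $J$ if $\alpha>2+3p$.

Now let $\alpha=2+3p$, so that $V^2=k_J^p\ge c\tau$ and
$\omega_n=k_n^{-3p/2}$. We average over the preceding drag time,
\[
[g](t)=\frac1\tau\int_1^t\exp\Big(-\frac{t-t'}\tau\Big)g(t')\,dt' .
\]
Integration by parts gives $[-\dot Z]\le[Z]/\tau+o(1)\le C$ for large $t$.
By (\ref{apriori}), $\sum_jk_j^{-p}[v_j^2]\le C$ for large $t$, and so
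$[I^2]\le C$ and $[Y_n]\le Ck_n^p$. Moreover, at each such time there is an
$n$ with $m\le n<J$ and $[Q_n]\le Ck_n^p/(J-m)$. In the definition of each
$U_n$ we take $Y_*=(J-m)k_n^p$. For the selected $n$, (\ref{G}) and the
Cauchy--Schwarz inequality give $[G_n]\le C(J-m)^{-1/2}$.

Since $d_j\ge1/\tau$ for $j\le J+\ell$, (\ref{U}) and (\ref{Udot}) imply
$\dot U_n\le G_n-U_n/\tau+(Z-Y_{J+\ell})/\tau$. Therefore, for all
$m\le n<J$,
\[
v_J^2/2\le U_n\le\tau[G_n]+[Z-Y_{J+\ell}]+o(1).
\]
We use the selected $n$ at each time and let $t\to\infty$. By (\ref{rest}),
$\theta^2V^2/4\le C\tau(J-m)^{-1/2}$. As $V^2\ge c\tau$, this bounds $J$.
\hfill$\square$

\subsection{The threshold set by the enstrophy}

\begin{theorem}
In every cascade with $\alpha\ge2$ we have $\langle Z\rangle\to\infty$. If
$\alpha>2$, then
$\langle Z\rangle\ge c\,\nu^{-(\alpha-2)/(\alpha+4)}$ for small $\nu$, with
$c$ depending also on $\eta_0$.
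\end{theorem}

By Theorem 2 this exponent is sharp for every $\alpha>2$ at which a cascade
exists.

\emph{Proof.} There is nothing to prove for those members of the cascade
with $4\nu k_m^2\langle Z\rangle>\eta_0$. For the others let $N\ge m$ be
the largest integer with $4\nu k_N^2\langle Z\rangle\le\eta_0$. By
(\ref{mean}),
\begin{equation}
\eta\le\langle\Pi_n\rangle+2\nu k_n^2\langle Y_n\rangle,
\label{split}
\end{equation}
so $\langle\Pi_n\rangle\ge\eta_0/2$ for $m\le n\le N$. Averaging
(\ref{Udot}) gives $\langle\Pi_n\rangle\le\langle G_n\rangle$. In (\ref{G})
we take for $Y_*$ a large constant multiple of $\langle Z\rangle$, so that
the first term has mean at most $\eta_0/4$. We obtain
\begin{equation}
\omega_n\langle Z\rangle^{1/2}\langle Q_n\rangle\ge c\qquad(m\le n\le N).
\label{lower}
\end{equation}

For $\alpha>2$ take $n=N$. As $k_N\ge c(\nu\langle Z\rangle)^{-1/2}$, we
get $(\nu\langle Z\rangle)^{(\alpha-2)/4}\langle Z\rangle^{3/2}\ge c$,
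which is the assertion. For $\alpha=2$, summing (\ref{lower}) gives
$N-m\le C\langle Z\rangle^{3/2}$. If $\langle Z\rangle$ were bounded along
a subsequence, $N$ would tend to infinity along it, a contradiction.
\hfill$\square$

\section{Intermittency corrections}

A constant flux bounds the third moments of the velocities from below. In
general it says nothing about lower moments, since the flux may be carried
by bursts which become rarer at smaller scales. In ref.~\cite{DM} such
corrections were observed for $\alpha<2$, and their absence for larger
$\alpha$ was tentatively linked to the growth of the timescales with shell
number. A perturbative study of the related contrast between forward and
inverse cascades is given in ref.~\cite{mail2}. We now show that for
$\alpha>2$ activity cannot become rare.

Given a cascade and $r>0$, let $\zeta(r)$ be the supremum of those $\zeta$
for which $k_n^\zeta\langle|u_n|^r\rangle$ is bounded uniformly in $n$ and
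$\nu$.

\begin{theorem}
In every cascade with $\alpha>2$ we have $\zeta(r)\le r(\alpha+1)/3$ for
all $r>0$. If equality holds at some order, it holds at all lower orders.
\end{theorem}

\emph{Proof.} Fix $n\ge m$ and put
\[
\chi_j=\min\{1,(\omega_j/\omega_n)^2\},\qquad W=\frac12\sum_j\chi_jv_j^2 .
\]
Then
\[
\dot W=I-\sum_j\chi_jd_jv_j^2-\sum_{j\ge n}(\chi_j-\chi_{j+1})\Pi_j .
\]
For $j\ge n$ we have $\chi_j\omega_j=\omega_n\chi_j^{3/2}$, and neighboring
weights are comparable. By (\ref{flux}) the last sum is therefore at most
$C\omega_nW^{3/2}$ in modulus.

The derivative of $\min\{W,W_*\}$ has mean zero for any constant $W_*$.
Using (\ref{mean}), and $1-\chi_j\ge1-\lambda^{2-\alpha}>0$ for $j>n$, we
find
\[
\langle I\,{\bf 1}_{W>W_*}\rangle\ge(1-\lambda^{2-\alpha})
\langle\Pi_n\rangle-C\omega_nW_*^{3/2}.
\]
By (\ref{apriori}) and (\ref{split}), $\langle\Pi_n\rangle\ge\eta_0/2$ once
$\nu$ is small. Choose $W_*=c\,\omega_n^{-2/3}=c\,k_n^{(\alpha-2)/3}$ with
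$c$ small. The right side is then bounded below independently of $n$. Since
$\langle I^2\rangle\le C$, the fraction of time during which $W>W_*$ is
also bounded below independently of $n$. Hence
\begin{equation}
\langle W^{r/2}\rangle\ge c_r\,k_n^{r(\alpha-2)/6}.
\label{floor}
\end{equation}

By H\"older's inequality $\zeta(r)/r$ is non-increasing. This shows that it
suffices to prove the bound for $r\le2$, and that the bound implies the
last assertion. Suppose $\zeta(r)>r\gamma$ with $\gamma>(\alpha+1)/3$. We
may assume $1<\gamma<\alpha/2$. Then
\[
\langle W^{r/2}\rangle\le C\sum_j\chi_j^{r/2}k_j^{r(\alpha/2-\gamma)}
\le Ck_n^{r(\alpha/2-\gamma)},
\]
since the terms increase geometrically up to $j=n$ and decrease
geometrically after it. As $\alpha/2-\gamma<(\alpha-2)/6$, this contradicts
(\ref{floor}) for large $n$. \hfill$\square$

\section{Summary}

For every shell spacing the 2D like GOY model with drag $\mu k^{-p}$ has
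the following regimes.

\begin{center}
\begin{tabular}{lll}
\hline
Range & Cascade & Mean enstrophy of a cascade\\
\hline
$0<\alpha<2$ & exists & can be bounded\\
$2\le\alpha<2+3p$\quad & exists & diverges, for $\alpha>2$ at least as
$\nu^{-(\alpha-2)/(\alpha+4)}$\\
$\alpha\ge2+3p$ & impossible, $\eta=O(\nu)$\quad & \\
\hline
\end{tabular}
\end{center}

The borderline $\alpha=2$ of ref.~\cite{DM} is thus exact in two senses. It
is the threshold for cascades of bounded enstrophy at every $p$, and the
threshold for all cascades when the drag is independent of scale. With the
drag of ref.~\cite{DM}, $p=2$, cascades persist up to $\alpha=8$. For
$2<\alpha<8$ the solutions of Theorem 2 carry enstrophy forward through a
spectrum which is flatter than equipartition. The argument against such
spectra therefore cannot apply to all solutions, only to typical ones. We
have not determined which state is reached from typical initial data, and
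our results do not conflict with the equilibrium seen in simulations.
Theorems 3, 4 and 5 apply to that state as to any other.

\end{document}
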